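\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bZ}{\mathbb{Z}}

\title{Perfect hash families over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest code of length $d(t-1)$ over $q$ symbols in which any $t$
words are pairwise different in some coordinate has $(t-1-o(1))q^d$ words, for all
fixed $t\ge3$ and $d\ge2$. Thus the 1998 upper bound of Blackburn and Wild is
asymptotically sharp, while their linear construction misses it by a factor of $t-1$.
Our codes come from approximate $H$-decompositions of a complete multipartite
hypergraph. We also prove that for every length $N$ the maximum is
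$q^{\lceil N/(t-1)\rceil-o(1)}$, which answers a 2008 question of Blackburn, Etzion,
Stinson and Zaverucha. Both results extend to separating hash families of every type
and to parent-identifying codes.
\end{abstract}

\maketitle

\section{Introduction}

A set of words in $[q]^N$ is \emph{separated} if there is a coordinate in which its
members are pairwise different. A code $C\subseteq[q]^N$ is \emph{$t$-perfect} if any
$t$ of its words are separated. Equivalently, the $N$ coordinate maps $C\to[q]$ form a
\emph{perfect hash family} of strength~$t$. Let $p_t(N,q)$ be the largest size of such
a code. Throughout, $t\ge3$ and $N$ are fixed and $q\to\infty$. This regime has been
studied extensively, partly because of its connection with fingerprinting codes
(e.g.~\cite{AFS,AS,BT,B00,BESZ,BW,SG,SSW,WZG}). The basic bounds, due to
Blackburn~\cite{B00} and to Blackburn and Wild~\cite{BW} respectively, are
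\begin{equation}\label{eq:known}
\Omega\big(q^{N/(t-1)}\big)\le p_t(N,q)\le (t-1)\,q^{\lceil N/(t-1)\rceil}.
\end{equation}
They leave the constant undetermined when $t-1$ divides $N$, and the exponent
undetermined otherwise.

\begin{problem}\label{prob}
\textup{(a)} For $N=d(t-1)$, determine $\lim_{q\to\infty}q^{-d}p_t(N,q)$, if it exists.

\textup{(b)} \textup{(cf.~Blackburn, Etzion, Stinson and Zaverucha~\cite{BESZ})} Is
$\lceil N/(t-1)\rceil$ the correct exponent for every~$N$?
\end{problem}

We solve both parts. In each case the upper bound in~\eqref{eq:known} gives the answer.

\begin{theorem}\label{thm:main}
For all $t\ge3$ and $d\ge2$, we have $\lim_{q\to\infty}q^{-d}p_t(d(t-1),q)=t-1$.
\end{theorem}

\begin{theorem}\label{thm:exp}
For all $t\ge3$ and $N\ge1$, we have $p_t(N,q)=q^{\lceil N/(t-1)\rceil-o(1)}$.
\end{theorem}

\subsection{Results for $N$ divisible by $t-1$}

Let $N=d(t-1)$. For $d=1$, the limit is known to be $t-1$ (see~\cite{SG}). For $d\ge2$
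and large prime powers $q$, Blackburn and Wild~\cite{BW} constructed linear $t$-perfect
codes with $q^d$ words. To our knowledge, the best bounds on the constant have remained
$1$ and $t-1$, even for $t=3$ and $N=4$. A sharp answer is known for the weaker
\emph{frameproof} property, which only asks that any word can be separated from any
$t-1$ others. This is due to Blackburn~\cite{B03} for $t=3$ and to Liu, Ma and
Shangguan~\cite{LMS} in general.

A code in which any two words agree in fewer than $d$ coordinates has at most $q^d$
words. To go further, we must allow larger agreements and control their consequences.
Glock~\cite{G} met a similar barrier, formed by Steiner triple systems, in the
$(5,3)$-problem of Brown, Erd\H{o}s and S\'os. He overcame it by packing an auxiliary
graph $H$ and placing a fixed triple system $\hat H$ on each copy. The graph $H$
contains an extra edge whose only purpose is to keep other copies away, and its cost
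vanishes as $\hat H$ grows. This idea is the basis of our proof of
Theorem~\ref{thm:main}.

We also use its later developments. Glock, Joos, Kim, K\"uhn, Lichev and
Pikhurko~\cite{GJKKLP} combined it with conflict-free matchings. The work closest to
ours is that of Liu, Shangguan and Zhang~\cite{LSZ} on cancellative and union-free
hypergraphs, and our choice of $\hat H$ is modelled on theirs. Perfect hashing brings
an additional difficulty. Two copies of $\hat H$ can form a forbidden configuration by
sharing a $d$-set that is an edge of neither copy of $H$, and there are too many such
sets to add them to~$H$. We let copies share such a set only if it \emph{plays the same
role} in both. The two copies then repeat a symbol in the same coordinate, which turns
out to make the configuration harmless.

\subsection{Results for $N$ not divisible by $t-1$}

Here the upper bound in~\eqref{eq:known} need not give the order of magnitude.
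Shangguan and Ge~\cite{SG} showed that $q^{2-o(1)}<p_t(t,q)=o(q^2)$ for $t\in\{3,4\}$,
following the work of Alon, Fischer and Szegedy~\cite{AFS} on parent-identifying codes
of length four. Wei, Zhang and Ge~\cite{WZG} extended this to all $t\ge3$. This settles
Problem~\ref{prob}(b) when $\lceil N/(t-1)\rceil=2$. Theorem~\ref{thm:exp} covers all
larger exponents as well. We prove it in Section~\ref{sec:further}, where we also treat
separating hash families and parent-identifying codes.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Upper bound}

We include the short argument from the literature (see~\cite{BW}).

\begin{lemma}\label{lem:upper}
$p_t(N,q)\le(t-1)q^{\lceil N/(t-1)\rceil}$.
\end{lemma}

\begin{proof}
Let $d:=\lceil N/(t-1)\rceil$ and suppose that $|C|>(t-1)q^d$. Split the coordinates
into $t-1$ blocks of size at most~$d$. For each block, at most $q^d$ words of $C$ are
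determined by their restriction to it. Hence some $x\in C$ agrees on every block with
some other word of~$C$. A $t$-subset of $C$ containing $x$ and one such word for each
block is not separated.
\end{proof}

\subsection{Lower bound}

Fix $t\ge3$ and $d\ge2$, and let $N:=d(t-1)$. We identify a word $x$ with the set of
\emph{points} $\{(c,x_c):c\in[N]\}$, and say that $(c,x_c)$ lies in \emph{layer}~$c$.
A \emph{cell} is a set of $d$ points in distinct layers. For finite sets
$V_1,\dots,V_j$, define
\[
g(V_1,\dots,V_j):=\sum_{i=1}^j|V_i|-\Big|\bigcup_{i=1}^jV_i\Big|-d(j-1).
\]
For a nonempty set $S$ of words, $V(S)$ denotes the union of its members and $g(S)$
denotes the value of $g$ on its members. If $S$ is partitioned into nonempty sets
$S_1,\dots,S_j$, then
\begin{equation}\label{eq:split}
g(S)=g(S_1)+\dots+g(S_j)+g\big(V(S_1),\dots,V(S_j)\big).
\end{equation}
A set $X$ of $t$ words that is not separated uses at most $t-1$ points of each layer.
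Since $N=d(t-1)$, it follows that
\begin{equation}\label{eq:bad}
g(X)\ge0,\text{ with equality only if in each layer exactly one pair of words of $X$ agree.}
\end{equation}

We need the following packing result, which is proved in Section~\ref{sec:packing}. Let
$W$ be a finite set of points, each assigned to one of the $N$ layers. An
\emph{embedding} is a layer-preserving injection $W\to[N]\times[q]$.

\begin{lemma}\label{lem:packing}
Let $H$ be a set of cells of $W$ with exactly $h$ members on each choice of $d$ layers.
Suppose that every point of $W$ lies both in a cell in $H$ and in a cell not in~$H$.
Let $0<\eta<1/2$. For all sufficiently large $q$, there is a set $\Phi$ of at least
$(1-2\eta)q^d/h$ embeddings with the following properties.
\begin{enumerate}
\item[(P1)] If $\phi,\psi\in\Phi$ are distinct and $\phi(R)=\psi(R')$ for cells $R,R'$
of $W$, then $R=R'$ and $R\notin H$.
\item[(P2)] If $\phi_1,\dots,\phi_j\in\Phi$ are distinct, $2\le j\le t$, and
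$V_i\subseteq\phi_i(W)$ for all $i$, then $g(V_1,\dots,V_j)\le0$. If equality holds,
then $|V_a\cap V_b|=d$ for some $a\ne b$.
\end{enumerate}
\end{lemma}

We now construct the $H$ to which this will be applied. For large $m$, there is a code
$B\subseteq[m]^{N-1}$ such that
\begin{equation}\label{eq:B}
|B|\ge \tfrac12m^{d+1/t}\quad\text{and}\quad
g(S)\le0\ \text{ for all $S\subseteq B$ with $1\le|S|\le t$.}
\end{equation}
This is a standard deletion argument. Keep each word independently with probability
$\rho:=m^{d+1/t-(N-1)}$, which is less than $1$ as $N-1\ge2d-1\ge d+1$. A set of
$j\le t$ words with $g\ge1$ spans at most $(N-1)j-d(j-1)-1$ points. So the expected
number of such sets that are kept is
\[
O\big(m^{(N-1)j-d(j-1)-1}\rho^j\big)=O\big(m^{d-1+j/t}\big)=O(m^d).
\]
Deleting one word from each of them yields~\eqref{eq:B}.

For each $c\in[N]$, take a set $U_c$ with $m$ points in every layer other than $c$,
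called a \emph{core}, and place a copy of $B$ on it. Extend each word of this copy by a
new point in layer $c$, its \emph{tip}, which belongs to no other word. Call the
resulting code~$A_c$. Use disjoint sets of points for different $c$, let $W$ consist of
all cores and tips, and put
\[
\hat H:=A_1\cup\dots\cup A_N,\qquad
H:=\{\text{cells contained in a core or in a word of }\hat H\}.
\]
Then $|\hat H|=N|B|$, and the number of members of $H$ on any given $d$ layers is
\[
h:=d|B|+(N-d)m^d.
\]
Every point lies in a member of~$H$. As $d\ge2$, it also lies in a cell that meets two
different cores or consists partly of points belonging to another $A_c$, and such a cell
is not in~$H$. Thus Lemma~\ref{lem:packing} applies.

The cells inside the cores play the part of the extra edge in~\cite{G}. We reserve all
of them, whether or not a word uses them, and by~\eqref{eq:B} this costs a vanishing
proportion of~$h$. What we gain is part~(ii) of the next lemma.

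\begin{lemma}\label{lem:gadget}
Let $S,S'\subseteq\hat H$ be nonempty.
\begin{enumerate}
\item[(i)] If $|S|\le t$, then $g(S)\le0$. If equality holds, then $S\subseteq A_c$ for
some~$c$.
\item[(ii)] Suppose that $|S|+|S'|\le t$ and $g(S)=g(S')=0$, and that $V(S)\cap V(S')$
contains a cell $R\notin H$. Then two distinct words of $S\cap S'$ have a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding tips does not change $g$, so $g(S\cap A_c)\le0$ whenever $S\cap A_c$ is nonempty.
If $S$ meets exactly $j$ of the codes $A_c$, then~\eqref{eq:split} gives
$g(S)\le-d(j-1)$. This proves~(i).

For~(ii), choose $c$ with $S\subseteq A_c$. Since $R\notin H$, the cell $R$ is not
contained in $U_c$, so it contains a tip. The word with this tip belongs to both $S$
and~$S'$. Hence $Y:=S\cap S'$ is nonempty. From $g(S)=(N-d)|S|+d-|V(S)|$ and the same
formula for $S'$, $S\cup S'$ and $Y$, we obtain
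\[
g(S\cup S')+g(Y)=g(S)+g(S')+|V(S)\cap V(S')|-|V(Y)|.
\]
Both terms on the left are at most $0$ by~(i). The right side is at least $0$, because
$V(Y)\subseteq V(S)\cap V(S')$. Therefore $g(Y)=0$ and
$V(Y)=V(S)\cap V(S')\supseteq R$. As $R$ lies in no single word, we have $|Y|\ge2$. Now
$g(Y)=0$ shows that the words of $Y$ are not pairwise disjoint.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $\eps>0$ and all sufficiently large $q$, we have
$p_t(N,q)\ge(t-1-\eps)q^d$.
\end{lemma}

\begin{proof}
By~\eqref{eq:B}, we have $N|B|/h\to N/d=t-1$ as $m\to\infty$. Fix $m$ and $\eta$ such
that $(1-2\eta)N|B|/h\ge t-1-\eps$. Take $\Phi$ from Lemma~\ref{lem:packing} and let
\[
C:=\{\phi(x):\phi\in\Phi,\ x\in\hat H\}\subseteq[q]^N.
\]
All cells of a word of $\hat H$ belong to $H$, so by (P1) the words $\phi(x)$ are
distinct. Hence $|C|=N|B||\Phi|\ge(t-1-\eps)q^d$.

Suppose that a set $X$ of $t$ words of $C$ is not separated. Write
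$X=\phi_1(S_1)\cup\dots\cup\phi_j(S_j)$ with distinct $\phi_i\in\Phi$ and nonempty
$S_i\subseteq\hat H$, and let $V_i:=\phi_i(V(S_i))$. By~\eqref{eq:bad}
and~\eqref{eq:split},
\[
0\le g(X)=g(S_1)+\dots+g(S_j)+g(V_1,\dots,V_j).
\]
No term on the right is positive, by Lemma~\ref{lem:gadget}(i) and (P2). (For $j=1$ the
last term is~$0$.) So all terms vanish. In particular, in each layer exactly one pair of
words of $X$ agree.

If $j=1$, then $S_1\subseteq A_c$ for some $c$, and the tips in layer $c$ separate~$X$.
Thus $j\ge2$, and by (P2) we may assume that $|V_1\cap V_2|=d$. Each point of
$V_1\cap V_2$ is common to two words of $X$, so these $d$ points lie in distinct layers
and form a cell. By (P1), this cell equals $\phi_1(R)=\phi_2(R)$ for some $R\notin H$,
and then $R\subseteq V(S_1)\cap V(S_2)$. Lemma~\ref{lem:gadget}(ii) provides distinct
words $x,y\in S_1\cap S_2$ that agree in some layer. But then
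$\{\phi_1(x),\phi_1(y)\}$ and $\{\phi_2(x),\phi_2(y)\}$ are two different pairs of words
of $X$ that agree in this layer, a contradiction.
\end{proof}

Together with Lemma~\ref{lem:upper}, this gives Theorem~\ref{thm:main} once the packing
has been constructed.

\subsection{The packing}\label{sec:packing}

We use the following form of the conflict-free matching theorem of Glock, Joos, Kim,
K\"uhn and Lichev~\cite[Theorem~1.3]{GJKKL}; see also Delcourt and Postle~\cite{DP}. The
original has weaker assumptions on conflicts of size two, which are implied by~(C1).

\begin{theorem}\label{thm:cf}
For all $k,\ell\ge2$ there is $\eps_0>0$ such that the following holds for every
$\eps\in(0,\eps_0)$ and all sufficiently large~$\Delta$. Let $\cH$ be a $k$-uniform
hypergraph on at most $\exp(\Delta^{\eps^3})$ vertices, in which all degrees are
$(1\pm\Delta^{-\eps})\Delta$ and any two vertices lie in at most $\Delta^{1-\eps}$
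edges. Suppose that certain sets of between $2$ and $\ell$ edges are declared to be
\emph{conflicts}, such that
\begin{enumerate}
\item[(C1)] each edge lies in at most $\Delta^{1-\eps}$ conflicts of size $2$, and in at
most $\ell\Delta^{j-1}$ conflicts of size $j$ for each $j$;
\item[(C2)] for $2\le i<j\le\ell$, any $i$ edges lie in at most $\Delta^{j-i-\eps}$
conflicts of size~$j$.
\end{enumerate}
Then $\cH$ has a matching that contains no conflict and covers all but a
$\Delta^{-\eps^3}$ proportion of the vertices.
\end{theorem}

Setting aside a random reservoir for the non-edges goes back to Frankl and
F\"uredi~\cite{FF}. We divide the reservoir according to roles.

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Let $w:=|W|$, and let $\bar H$ be the set of cells of $W$ that are not in~$H$. Implicit
constants may depend on $N$, $t$, $W$, $H$ and~$\eta$.

\smallskip\noindent\emph{The auxiliary hypergraph.}
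Label the cells of $[N]\times[q]$ independently. Each receives the label $*$ with
probability $1-\eta$, and otherwise a uniformly random element of~$\bar H$. Call an
embedding $\phi$ \emph{good} if $\phi(R)$ has label $*$ for every $R\in H$ and label $R$
for every $R\in\bar H$. Let $\cH$ be the $|H|$-uniform hypergraph whose vertices are the
cells labelled $*$ and whose edges are the sets $\phi(H)$ with $\phi$ good.

A good embedding $\phi$ is determined by $\phi(H)$. Indeed, $\phi(W)$ is the union of
the members of $\phi(H)$. Given $v\in W$, choose $R\in\bar H$ containing~$v$. Then
$\phi(R)$ is the only cell in $\phi(W)$ with label $R$, and $\phi(v)$ is its point in
the layer of~$v$. So we may identify the edges of $\cH$ with the good embeddings.

Fix a cell $Q$. There are $(1+O(1/q))hq^{w-d}$ embeddings with $Q\in\phi(H)$.
Conditional on $Q$ having label $*$, its expected degree is therefore
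$(1+O(1/q))\Delta$, where
\[
\Delta:=h(1-\eta)^{|H|-1}\big(\eta/|\bar H|\big)^{|\bar H|}q^{w-d}.
\]
For $1\le i\le d$ there are $O(q^i)$ cells with exactly $i$ points outside $Q$, and
changing the label of one of them changes the degree of $Q$ by $O(q^{w-d-i})$. The
squares of these bounds sum to $O(q^{2(w-d)-1})$. By the bounded differences
inequality~\cite{McD}, the degree differs from its mean by more than $q^{w-d-1/3}$ with
probability at most $\exp(-\Omega(q^{1/3}))$. Taking a union bound over $Q$, and using
the law of large numbers for the number of labels $*$, we can fix a labelling for which
\[
|V(\cH)|\ge\big(1-\tfrac32\eta\big)\tbinom Ndq^d
\quad\text{and all degrees of $\cH$ are }\big(1+O(q^{-1/3})\big)\Delta.
\]
Two distinct cells span at least $d+1$ points, so they lie in $O(\Delta/q)$ edges.

\smallskip\noindent\emph{The conflicts.}
Given sets $V_1,\dots,V_j$ and a nonempty $I\subseteq[j]$, write $g_I$ for the value of
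$g$ on $(V_i)_{i\in I}$. Note that $g_I=0$ if $|I|=1$. For $2\le j\le t$, call
$(V_1,\dots,V_j)$ \emph{critical} if
\begin{itemize}
\item $g_{[j]}\ge0$, with strict inequality when $j=2$, and
\item $g_I<g_{[j]}$ for all $I\subsetneq[j]$ with $|I|\ge2$.
\end{itemize}
Declare distinct good embeddings $\phi_1,\dots,\phi_j$ to be a conflict if there are
sets $W_1,\dots,W_j\subseteq W$ for which the sets $V_a:=\phi_a(W_a)$ form a critical
tuple.

Let $1\le i<j$, and fix $\phi_1,\dots,\phi_i$. We count the ways to complete them to a
conflict of size~$j$. There are $O(1)$ choices for $W_1,\dots,W_j$ and for the pattern
of coincidences among the points $\phi_a(v)$ with $v\in W_a$. These choices determine
all values~$g_I$. It then remains to choose
\[
\Big|\bigcup_{a\le j}V_a\Big|-\Big|\bigcup_{a\le i}V_a\Big|+\sum_{a>i}(w-|V_a|)
=(j-i)(w-d)-g_{[j]}+g_{[i]}
\]
points, each in at most $q$ ways. By criticality, the number of conflicts is always
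$O(\Delta^{j-i})$, and it is $O(\Delta^{j-i}/q)$ if $i\ge2$ or $j=2$.

Choose $\ell\ge t$ larger than the implicit constants in this count, and then choose
$0<\eps<\min\{\eps_0,1/(4w)\}$. Since $\Delta=\Theta(q^{w-d})$, all assumptions of
Theorem~\ref{thm:cf} hold for large~$q$. Let $\Phi$ be the resulting matching. Each edge
has $h\binom Nd$ vertices, so $|\Phi|\ge(1-2\eta)q^d/h$.

\smallskip\noindent\emph{The two properties.}
Suppose that $\phi(R)=\psi(R')$ as in (P1). This cell cannot have label $*$, since then
$R,R'\in H$, while $\phi(H)$ and $\psi(H)$ are disjoint. So its label lies in $\bar H$
and equals both $R$ and~$R'$.

Now let $V_1,\dots,V_j$ be as in (P2). A minimal set $I$ with $g_I>0$ would give a
critical tuple, so $g_I\le0$ for all~$I$. If $g_{[j]}=0$, take a minimal $I$ with
$|I|\ge2$ and $g_I=0$. If $|I|\ge3$, we again have a critical tuple. Hence $I=\{a,b\}$,
and $g_I=0$ says that $|V_a\cap V_b|=d$.
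\end{proof}

\section{Further results}\label{sec:further}

We next prove Theorem~\ref{thm:exp}. As in~\cite{AFS,SG,WZG}, the coordinates of the
code are linear forms, and one variable is restricted to a set without nontrivial
solutions to certain equations. The point of our argument is that the coefficients can
be chosen by the Chinese remainder theorem, so that each equation becomes an equation of
Behrend type modulo its own prime. We use two classical results.
\begin{itemize}
\item (Nash-Williams~\cite{NW}) A loopless multigraph is a union of $d$ forests if every
nonempty set of its edges spanning $v$ vertices has at most $d(v-1)$ members.
\item (Behrend~\cite{Be}; see also~\cite{R}) For fixed $k\ge1$ and $\delta>0$ and all
large $n$, there is a set of at least $n^{1-\delta}$ integers in $[0,n)$ in which all
solutions of $b_1+\dots+b_k=kb_0$ are constant.
\end{itemize}
The first step below is the usual argument for the rigidity of generic body-bar
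frameworks~\cite{Tay}, and the passage from digits to integers is as in Ruzsa~\cite{R}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The upper bound is Lemma~\ref{lem:upper}. Put $d:=\lceil N/(t-1)\rceil-1$. If $d=0$,
the $q$ constant words give the lower bound, so let $d\ge1$. Appending coordinates keeps
a code $t$-perfect, so we may assume that $N=d(t-1)+1$. Fix $\eps>0$.

A \emph{pattern} assigns to each $c\in[N]$ an ordered pair $(i_c,j_c)$ of distinct
elements of~$[t]$. We view it as a multigraph on $[t]$ with edge set $[N]$, and write
$a_c:=e_{i_c}-e_{j_c}\in\bZ^t$, where $e_1,\dots,e_t$ is the standard basis. Let $K$ be
the number of patterns.

\smallskip\noindent\emph{Step 1: the vectors $v_c$.}
For each pattern, choose a minimal nonempty $\Gamma\subseteq[N]$ with
$|\Gamma|>d(|I|-1)$, where $I$ is the set of vertices spanned by~$\Gamma$. It exists
because $N>d(t-1)$. By minimality, $|\Gamma|=d(|I|-1)+1$, and for each $c'\in\Gamma$ the
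set $\Gamma\setminus\{c'\}$ is a union of $d$ forests. Counting edges shows that these
are edge-disjoint spanning trees of~$I$.

Let $Z$ be the space of rational $t\times d$ matrices whose column sums are zero and
whose rows outside $I$ vanish. It has dimension $d(|I|-1)$. Given
$v_1,\dots,v_N\in\bZ^d$, the matrices $r_c:=a_cv_c^{T}$ with $c\in\Gamma$ lie in~$Z$. If
$v_c$ is the $k$-th unit vector whenever $c$ belongs to the $k$-th tree, then the $r_c$
with $c\in\Gamma\setminus\{c'\}$ form a basis of~$Z$. Their determinant is thus a
nonzero polynomial in the entries of $v_1,\dots,v_N$.

Fix $v_1,\dots,v_N\in\bZ^d$ at which none of these finitely many polynomials, over all
patterns and all $c'$, vanishes. For every pattern, the matrices $(r_c)_{c\in\Gamma}$
then span $Z$, and there are \emph{nonzero} integers $\lambda_c$ with
\begin{equation}\label{eq:dep}
\sum_{c\in\Gamma}\lambda_cr_c=0.
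\end{equation}

\smallskip\noindent\emph{Step 2: the coefficients $\alpha_c$.}
Let $\delta:=\eps/(2K)$. Assign distinct primes to the patterns, such that the prime $p$
of a pattern divides none of its $\lambda_c$. By Behrend's theorem, we can take $p$ so
large that there is a set $D$ of at least $p^{1-\delta}$ integers in $[0,p/t)$ in which,
with $i_0:=\min I$,
\begin{equation}\label{eq:behrend}
\sum_{i\in I}(b_i-b_{i_0})=0\quad\text{has only constant solutions.}
\end{equation}
Since $\Gamma$ is connected, every vector in $\bZ^I$ with sum zero is an integer
combination of the $a_c$ with $c\in\Gamma$. The $\lambda_c$ are invertible modulo $p$,
so there are residues $\alpha_c$ modulo $p$ with
\begin{equation}\label{eq:beta}
\beta:=\sum_{c\in\Gamma}\lambda_c\alpha_ca_c\equiv\sum_{i\in I}(e_i-e_{i_0})\pmod p.
\end{equation}
By the Chinese remainder theorem, one choice of integers $\alpha_1,\dots,\alpha_N$
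satisfies~\eqref{eq:beta} for all patterns simultaneously. Everything chosen so far is
independent of~$q$.

\smallskip\noindent\emph{Step 3: the set $S$.}
Let $M$ be a large integer. For a given pattern, let $L:=\lfloor\log_pM\rfloor$, and let
$T$ be the set of integers in $[0,p^L)$ all of whose $L$ digits in base $p$ lie in~$D$.
Then $|T|=|D|^L\ge M^{1-\delta}/p$.

We claim that every solution of $\sum_{i\in I}\beta_is_i=0$ in $T$ is constant.
Otherwise, consider the lowest position in which the digits $b_i$ of the $s_i$ are not
all equal. Since $\sum_i\beta_i=0$, we may subtract the common lower digits and divide
by the corresponding power of~$p$. Reducing modulo $p$ and using~\eqref{eq:beta}, we
find that $p$ divides $\sum_{i\in I}(b_i-b_{i_0})$. This sum has absolute value less
than $p$, so it is zero, contradicting~\eqref{eq:behrend}.

The claim also holds for every translate of~$T$. Translate the $K$ sets $T$
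independently by uniformly random integers in $[-M,M)$, and let $S$ be the set of
integers in $[0,M)$ that lie in all $K$ translates. The expected size of $S$ is
$M\prod_T\frac{|T|}{2M}=\Omega(M^{1-\eps/2})$. Fix an outcome at least this large.

\smallskip\noindent\emph{Step 4: the code.}
To each pair $(y,s)\in[M]^d\times S$, assign the word whose $c$-th entry is
$v_c\cdot y+\alpha_cs$. The entries take $O(M)$ values, so we can choose $M=\Omega(q)$
such that at most $q$ symbols occur.

Suppose that the words of $t$ distinct pairs $(y_i,s_i)$ are not separated. Then there
is a pattern with
\[
v_c\cdot(y_{i_c}-y_{j_c})+\alpha_c(s_{i_c}-s_{j_c})=0\qquad\text{for all }c\in[N].
\]
The first term is the inner product of $r_c$ with the matrix $Y$ whose rows are
$y_1,\dots,y_t$. Multiply by $\lambda_c$ and sum over $c\in\Gamma$. By~\eqref{eq:dep},
this gives $\sum_{i\in I}\beta_is_i=0$, so the $s_i$ with $i\in I$ are all equal. It
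follows that $Y$ is orthogonal to every $r_c$ with $c\in\Gamma$, and hence to~$Z$. Thus
the $y_i$ with $i\in I$ are all equal too. This is impossible, as $|I|\ge2$.

In particular, distinct pairs give distinct words. We obtain a $t$-perfect code of size
$M^d|S|=\Omega(q^{d+1-\eps/2})$, which exceeds $q^{d+1-\eps}$ for large~$q$.
\end{proof}

Both theorems extend to two weaker properties. Let $k\ge2$. A code is
\emph{$\{w_1,\dots,w_k\}$-separating} if for any disjoint sets of $w_1,\dots,w_k$
codewords there is a coordinate in which no symbol occurs in two of the sets. These
codes are the \emph{separating hash families} for which the question in~\cite{BESZ} was
asked. A code is \emph{$w$-parent-identifying} if, whenever a word can be assembled
coordinate by coordinate from a set of at most $w$ codewords, all such sets have a
common member.

\begin{cor}\label{cor}
Let $f(N,q)$ be the largest size of a code in $[q]^N$ that is
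\begin{enumerate}
\item[(a)] $\{w_1,\dots,w_k\}$-separating, where $t:=w_1+\dots+w_k\ge3$, or
\item[(b)] $w$-parent-identifying, where $w\ge2$ and $t:=\lfloor(w/2+1)^2\rfloor$.
\end{enumerate}
In either case, $f(N,q)=q^{\lceil N/(t-1)\rceil-o(1)}$ for every~$N$. If $N=d(t-1)$ with
$d\ge2$, then $f(N,q)=(t-1-o(1))q^d$.
\end{cor}

\begin{proof}
A $t$-perfect code with at least $t$ words has property~(a) by definition, and has
property~(b) by a result of Staddon, Stinson and Wei~\cite{SSW}. The lower bounds thus
follow from Theorems~\ref{thm:main} and~\ref{thm:exp}. The upper bound
$f(N,q)\le(t-1)q^{\lceil N/(t-1)\rceil}$ is due to Bazrafshan and van Trung~\cite{BT} in
case~(a), and to Alon and Stav~\cite{AS} in case~(b).
\end{proof}

\section{Concluding remarks}

When $t-1$ does not divide $N$, Theorem~\ref{thm:exp} determines the exponent but not
the order of magnitude. The results of~\cite{SG,WZG} show that the $o(1)$ term cannot be
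dropped for $N=t$. It is natural to ask whether
$p_t(N,q)=o(q^{\lceil N/(t-1)\rceil})$ for every $N>t-1$ that is not a multiple of
$t-1$.

Our proof of Theorem~\ref{thm:main} is probabilistic and needs $q$ to be very large. An
explicit construction with $(t-1-o(1))q^d$ words would be of interest, even for $t=3$
and $d=2$. The proof of Lemma~\ref{lem:upper} indicates what it must look like. For any
partition of the coordinates into $t-1$ blocks of size $d$, all but $o(q^d)$ of the
words must be determined by exactly one of the blocks. In our construction, this is the
block that contains the tip.

\end{document}
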